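\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }

\begin{document}

\title{Local Properties in Colored Graphs via Overlapping Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Pohoata and Sheffer on edge colorings of $K_n$ in which every $k$ vertices span many colors.
The proof finds many paths with the same sequence of colors, and then counts edges in their union.
The first step is a pigeonhole argument of Conlon and Tyomkyn.
The second step works no matter how the paths overlap, so there is no need to bound monochromatic degrees, to pass to a proper coloring, or to extract disjoint paths.

We obtain the theorem in a slightly stronger form, with the explicit bound $(n/k)^{1+1/m}$ for all $n\ge k>m\ge 1$.
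\end{abstract}

\section{Introduction}

The following Ramsey problem goes back to Erd\H os and Shelah \cite{Erdos75}.
How many colors are needed to color the edges of $K_n$, if every $k$ vertices must span at least $\ell$ colors?
The answer is denoted by $f(n,k,\ell)$.
When $\ell>\binom{k}{2}$ there is no such coloring, and we set $f(n,k,\ell)=\infty$.
Note that $f(n,k,\ell)$ is nondecreasing in $\ell$.
In asymptotic statements, all parameters other than $n$ are fixed.

For example, if $k\ge 4$ and $\ell=\binom{k}{2}-\lfloor k/2\rfloor+2$, then no $\lfloor k/2\rfloor$ edges share a color, because their endpoints fit in a set of $k$ vertices.
Hence
\begin{equation} \label{eq:Quadratic}
f\left(n,k,\binom{k}{2}-\lfloor k/2 \rfloor +2 \right) = \Omega\left(n^2\right).
\end{equation}
In the other direction, Erd\H os and Gy\'arf\'as \cite{EG97} used the local lemma to show that, for $k\ge 3$ and $1\le \ell\le\binom{k}{2}$,
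\begin{equation} \label{eq:Upper}
f(n,k,\ell) = O\left(n^{\frac{k-2}{\binom{k}{2}-\ell+1}}\right).
\end{equation}
They also showed that $f(n,k,\ell)$ first becomes linear in $n$ at $\ell=\binom{k}{2}-k+3$.
Between the linear and quadratic cases, Pohoata and Sheffer \cite{PS19} found a family of lower bounds whose exponents approach those of \eqref{eq:Upper} as $k$ grows.

\begin{theorem}[Pohoata and Sheffer] \label{th:PS}
If $k > m \ge 2$ are integers, then
\[ f\left(n,k,\binom{k}{2} -  m\cdot \left\lfloor\frac{k}{m+1}\right\rfloor  + m+1 \right) = \Omega\left(n^{1+\frac{1}{m}}\right). \]
\end{theorem}

Their proof introduced the color energy of a graph, a tool that was developed further in \cite{BEHK23,FPS20}.
The simplest earlier proof that we know of is the one pointed out by Balogh, English, Heath, and Krueger \cite[Section 1.1]{BEHK23}.
It reduces Theorem \ref{th:PS} to a result of Conlon and Tyomkyn \cite[Section 3]{CT21} about repeated trees in proper colorings.

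Our purpose is to give a more direct proof.
It yields the following statement.

\begin{theorem} \label{th:Main}
If $n\ge k > m \ge 1$ are integers, then
\[ f\left(n,k,\binom{k}{2} - \left\lfloor\frac{mk}{m+1}\right\rfloor  + m+1 \right) > \left(\frac{n}{k}\right)^{1+\frac{1}{m}}. \]
\end{theorem}

Since $\lfloor mk/(m+1)\rfloor \ge m\lfloor k/(m+1)\rfloor$ and $f$ is nondecreasing in $\ell$, Theorem \ref{th:Main} implies Theorem \ref{th:PS} for all $k$ and $m$.
The value of $\ell$ is sometimes smaller.
For instance, when $m=2$ and $k=11$, Theorem \ref{th:PS} requires $\ell=52$ and Theorem \ref{th:Main} requires $\ell=51$.
The case $m=1$ recovers \eqref{eq:Quadratic}.

For $k\ge 3$, the value of $\ell$ in Theorem \ref{th:Main} cannot be lowered by $m$.
Indeed, the integer $t=\lfloor mk/(m+1)\rfloor$ is at least $m(k-1)/(m+1)$.
At $\ell=\binom{k}{2}-t+1$, the exponent in \eqref{eq:Upper} is therefore $(k-2)/t<1+1/m$.

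\parag{Distances and differences with local properties.}
As in \cite{PS19}, a bound for colorings gives bounds for two related problems.
Let $\phi(n,k,\ell)$ be the least number of distinct distances in a set of $n$ points in the plane, every $k$ of which span at least $\ell$ distinct distances.
Define $g(n,k,\ell)$ in the same way for the positive differences in a set of $n$ real numbers.
Coloring each pair of points by its distance shows that $g(n,k,\ell)\ge \phi(n,k,\ell)\ge f(n,k,\ell)$, so we have the following.

\begin{corollary}
Let $n\ge k>m\ge 1$ be integers and let $\ell=\binom{k}{2}-\lfloor mk/(m+1)\rfloor+m+1$.
Then both $\phi(n,k,\ell)$ and $g(n,k,\ell)$ exceed $(n/k)^{1+1/m}$.
\end{corollary}

\parag{Our proof technique.}
The original proof of Theorem \ref{th:PS} rules out two configurations, bounds the number of popular colors with a set intersection lemma, and compares a dyadic estimate for the color energy with the Cauchy--Schwarz inequality.
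The proof through \cite{BEHK23,CT21} has five steps:
\begin{enumerate}
\item Rule out large monochromatic stars, so that every color class has bounded degree.
\item Split every color class into boundedly many matchings, to obtain a proper coloring.
\item Use the pigeonhole principle to find many identically colored copies of a tree with $m$ edges.
\item Use properness to show that each vertex lies in few of these copies, and then select many vertex-disjoint copies.
\item Count the colors on a set of $k$ vertices that contains $\lfloor k/(m+1)\rfloor$ disjoint copies.
\end{enumerate}

Steps 1, 2, and 4 serve only to make the copies disjoint.
Our observation is that disjointness is unnecessary.
The count in Step 5 loses one edge for each connected component, so it only needs the components to be large.
However the copies overlap, every component of their union has at least $m+1$ vertices.
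We can thus apply Step 3 to the given coloring and go straight to the count.
Monochromatic stars no longer need separate treatment, and the local property is tested on a single set of $k$ vertices.

The pigeonhole step that we keep is due to Conlon and Tyomkyn.
In a construction for the upper bound in their problem \cite[Section 4]{CT21}, they also use components to bound from below the number of edges in a union of overlapping trees.
What we add is the use of such a count in the lower bound, in place of Steps 1, 2, and 4.
The better rounding in Theorem \ref{th:Main} is a minor by-product.
It can also be obtained from disjoint copies by taking part of one more copy, as Krueger \cite[Section 3]{Krueger19} does for $m=2$ in a variant of the problem.

\section{Proof of Theorem \ref{th:Main}}

The proof relies on no earlier results.
We repeat the statement for convenience.
\vspace{2mm}

\noindent {\bf Theorem \ref{th:Main}.}
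\emph{If $n\ge k > m \ge 1$ are integers, then}
\[ f\left(n,k,\binom{k}{2} - \left\lfloor\frac{mk}{m+1}\right\rfloor  + m+1 \right) > \left(\frac{n}{k}\right)^{1+\frac{1}{m}}. \]

\begin{proof}
Set $t=\lfloor mk/(m+1)\rfloor = k-\lceil k/(m+1)\rceil$.
Given any coloring of the edges of $K_n$ with $c\le (n/k)^{1+1/m}$ colors, we find $k$ vertices that span at most $\binom{k}{2}-t+m$ colors.

\parag{A popular sequence of colors.}
For every set of $m+1$ vertices, choose one path with this vertex set and record the sequence of its $m$ colors, starting from either end.
There are $c^m$ possible sequences.
Since $\frac{n-i}{k-i}\ge \frac{n}{k}$ for $0\le i\le m$, the number of chosen paths is
\[ \binom{n}{m+1} \ge \left(\frac{n}{k}\right)^{m+1}\binom{k}{m+1} \ge c^m\binom{k}{m+1}. \]
Hence some $\binom{k}{m+1}$ of the paths have the same sequence.
Let $H$ be their union.
Then $H$ uses at most $m$ colors, and each of its components has at least $m+1$ vertices.
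Since the paths have distinct vertex sets, $H$ has at least $k$ vertices.

\parag{A set with few colors.}
List the vertices of $H$ one component at a time, so that every vertex other than the first of its component has an earlier neighbor in $H$ (for example, by breadth-first search).
Let $S$ consist of the first $k$ vertices of the list.
The vertices that start a component are at least $m+1$ places apart, so at most $\lceil k/(m+1)\rceil$ of them lie in $S$.
Every other vertex of $S$ is the later endpoint of an edge of $H$ inside $S$.
This gives $t$ distinct edges inside $S$ that together use at most $m$ colors.
There are $\binom{k}{2}-t$ other edges inside $S$, so $S$ spans at most $\binom{k}{2}-t+m$ colors.
\end{proof}

\parag{Remark.}
Disjoint paths are the worst case for the second half of the proof.
If $H$ is a disjoint union of paths with $m$ edges, then any $k$ of its vertices induce a forest with at least $\lceil k/(m+1)\rceil$ components, and hence with at most $t$ edges.
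Lowering $\ell$ further by this method would require finding repeated colors outside $H$.

\end{document}
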